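\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}

\begin{document}
\title[Compactness and the mean counting function]{A short proof of the compactness criterion for composition operators with Dirichlet series symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brevig and Perfekt proved that a composition operator with a Dirichlet series symbol is compact on $\mathscr{H}^2$ exactly when the mean counting function of the symbol is small near the line $\mre w=1/2$. We give a short self-contained proof, which includes the existence of the mean counting function. The proof averages over characters from the outset, and it draws both the Littlewood-type estimate and the necessity of the compactness condition from a single inequality. No constants are lost, so the same argument gives an exact formula for the essential norm.
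\end{abstract}

\maketitle

\section{Introduction}
The Dirichlet series $f(s)=\sum_{n\geq1}a_nn^{-s}$ for which
\[\|f\|^2=\sum_{n=1}^\infty|a_n|^2\]
is finite form the Hilbert space $\mathscr{H}^2$. Its elements are analytic in $\mathbb{C}_{1/2}$, where we write $\mathbb{C}_\theta=\{s:\mre s>\theta\}$. Gordon and Hedenmalm \cite{GH99} determined the symbols $\varphi$ for which $\mathscr{C}_\varphi f=f\circ\varphi$ is a bounded operator on $\mathscr{H}^2$. Those that are themselves Dirichlet series make up the following class.

\begin{definition}
A Dirichlet series $\varphi(s)=\sum_{n\geq1}c_nn^{-s}$ belongs to $\mathscr{G}_0$ if it converges uniformly in each half-plane $\mathbb{C}_\varepsilon$, $\varepsilon>0$, and maps $\mathbb{C}_0$ into $\mathbb{C}_{1/2}$. We write $\nu=\varphi(+\infty)=c_1$.
\end{definition}

On the Hardy space of the unit disc, Shapiro \cite{Shapiro87} expressed the essential norm of a composition operator, that is, its distance $\|\cdot\|_{\mathrm{e}}$ to the compact operators, through the Nevanlinna counting function. For $\varphi\in\mathscr{G}_0$ and $w\neq\nu$, Brevig and Perfekt \cite{BP21} introduced the \emph{mean counting function}
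\begin{equation}\label{eq:def}
\mathscr{M}_\varphi(w)=\lim_{\sigma\to0^+}\lim_{T\to\infty}\mathscr{M}_\varphi(w,\sigma,T),\qquad
\mathscr{M}_\varphi(w,\sigma,T)=\frac{\pi}{T}\sum_{\substack{\varphi(s)=w\\ \mre s>\sigma,\ |\mim s|<T}}\mre s,
\end{equation}
with solutions repeated according to multiplicity. Their main theorem says that $\mathscr{C}_\varphi$ is compact if and only if $\mathscr{M}_\varphi(w)=o(\mre w-1/2)$ as $\mre w\to1/2^+$. Our aim is to give a simpler proof of it.

In \cite{BP21}, the existence of \eqref{eq:def} comes from Jessen's theorem \cite{Jessen33} on mean values of $\log|\varphi-w|$, Littlewood's lemma, and the mean motion theorem of Jessen and Tornehave \cite{JT45}. Estimates from conformal maps of half-strips then justify a change of variables. Necessity rests on a submean value property of $\mathscr{M}_\varphi$, and sufficiency on Carleson measures built from the local embedding theorem of \cite{HLS97}. Brevig, Kouroupis, and Perfekt \cite{BKP25} later avoided the mean motion theorem by changing the weight in \eqref{eq:def} to $\mre s-\sigma$, while still using Jessen's theorem and Littlewood's lemma. Andersson \cite{Andersson26} has extended that approach to vertical limits of functions in $\mathscr{H}^p$.

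We keep the original definition and assume none of these results. Our starting point is formula \eqref{eq:average} below, which writes $\mathscr{M}_\varphi$ as an average over characters. It is due to Kouroupis and Perfekt \cite{KP23}, who obtained it after proving existence by way of \cite{JT45}. We get the formula and existence together from equidistribution. To state the first result, let
\[B_w(z)=\frac{z-w}{z+\overline{w}-1},\qquad w\in\mathbb{C}_{1/2},\]
which maps $\mathbb{C}_{1/2}$ conformally onto the unit disc.

\begin{theorem}\label{thm:mean}
Let $\varphi\in\mathscr{G}_0$ and $w\in\mathbb{C}_{1/2}\setminus\{\nu\}$. Both limits in \eqref{eq:def} exist, the inner one for every $\sigma>0$, and
\begin{equation}\label{eq:key}
\mathscr{M}_\varphi(w)\leq\log\frac{\|B_w\circ\varphi\|}{|B_w(\nu)|}.
\end{equation}
\end{theorem}

Since $\|B_w\circ\varphi\|\leq1$, this contains the Littlewood-type inequality of \cite{BP21}. The reason for keeping the norm in \eqref{eq:key} is that $B_w-1$ is a multiple of $(z+\overline{w}-1)^{-1}$, the polar part of the reproducing kernel $\zeta(z+\overline{w})$ of $\mathscr{H}^2$. The necessity of the compactness condition therefore follows directly from \eqref{eq:key}. In the disc, the counting function has been compared with norms of composed kernels by Cima and Matheson \cite{CM97} and by Akeroyd \cite{Akeroyd11}.

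For sufficiency we follow \cite{Shapiro87,BP21} in using a Stanton formula. The one we need is from \cite{BP21}. Here it becomes an application of Tonelli's theorem to the averaged Littlewood--Paley formula, a device that goes back to Bayart \cite{Bayart02}. Area measure is denoted by $dA$.

\begin{theorem}\label{thm:stanton}
If $\varphi\in\mathscr{G}_0$ and $f\in\mathscr{H}^2$, then
\[\|\mathscr{C}_\varphi f\|^2=|f(\nu)|^2+\frac{2}{\pi}\int_{\mathbb{C}_{1/2}}|f'(w)|^2\mathscr{M}_\varphi(w)\,dA(w).\]
\end{theorem}

We estimate this integral by one elementary Hilbert-type inequality, a variant of an inequality of Brevig \cite{Brevig17}. The upper and lower bounds turn out to match.

\begin{theorem}\label{thm:compact}
If $\varphi\in\mathscr{G}_0$, then
\begin{equation}\label{eq:essential}
\|\mathscr{C}_\varphi\|_{\mathrm{e}}^2=\limsup_{\mre w\to\frac12^+}\frac{\mathscr{M}_\varphi(w)}{\mre w-1/2}.
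\end{equation}
In particular, $\mathscr{C}_\varphi$ is compact on $\mathscr{H}^2$ if and only if
\[\lim_{\mre w\to\frac12^+}\frac{\mathscr{M}_\varphi(w)}{\mre w-1/2}=0.\]
\end{theorem}

The second assertion is the theorem of Brevig and Perfekt \cite[Thm.~1.4]{BP21}. The identity \eqref{eq:essential} is the counterpart of Shapiro's formula, and we know of no earlier occurrence of it.

\subsection*{Organization}
Section~\ref{sec:prelim} recalls vertical limits. Section~\ref{sec:mean} proves Theorems~\ref{thm:mean} and~\ref{thm:stanton}, except for the existence of the inner limit at countably many values of $\sigma$, which have no influence on $\mathscr{M}_\varphi$. Theorem~\ref{thm:compact} is proved in Section~\ref{sec:compact}. The exceptional values of $\sigma$ are dealt with in Section~\ref{sec:inner}, and Section~\ref{sec:remarks} contains two remarks.

\section{Preliminaries on vertical limits}\label{sec:prelim}
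From now on $\varphi\in\mathscr{G}_0$ is fixed. We identify a completely multiplicative function $\chi\colon\mathbb{N}\to\mathbb{T}$ with the point $(\chi(2),\chi(3),\chi(5),\ldots)$ of the torus $\mathbb{T}^\infty$, and we write $d\chi$ for normalized Haar measure. Put $\kappa_\tau(n)=n^{-i\tau}$. By the Kronecker--Weyl theorem, the curve $\tau\mapsto\kappa_\tau$ is dense in $\mathbb{T}^\infty$ and
\begin{equation}\label{eq:weyl}
\lim_{T\to\infty}\frac{1}{2T}\int_{-T}^TH(\kappa_\tau)\,d\tau=\int_{\mathbb{T}^\infty}H(\chi)\,d\chi
\end{equation}
for continuous $H$. As for any weakly convergent family of probability measures, \eqref{eq:weyl} extends to bounded Borel functions that are continuous at almost every point.

The \emph{vertical limits} of $\varphi$ are the series $\varphi_\chi(s)=\sum_{n\geq1}c_n\chi(n)n^{-s}$. Applying the density of the curve to differences of partial sums, we see that this series converges uniformly for $(\chi,s)\in\mathbb{T}^\infty\times\mathbb{C}_\varepsilon$. Hence $\varphi_\chi(s)$ is jointly continuous, is analytic in $s\in\mathbb{C}_0$, tends to $\nu$ uniformly as $\mre s\to\infty$, and satisfies
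\begin{equation}\label{eq:shift}
\varphi_{\chi\kappa_\tau}(s)=\varphi_\chi(s+i\tau).
\end{equation}
Density also gives $\mre\varphi_\chi\geq1/2$. Since $\nu$ is the average of $\varphi_\chi(1)$ and $\mre\varphi(1)>1/2$, we have $\mre\nu>1/2$. By the minimum principle, every $\varphi_\chi$ maps $\mathbb{C}_0$ into $\mathbb{C}_{1/2}$.

Let $f$ be analytic in $\mathbb{C}_{1/2}$. For large $\mre s$, Taylor expansion of $f$ at $\nu$ gives an absolutely convergent series
\[f(\varphi_\chi(s))=\sum_{n=1}^\infty b_n\chi(n)n^{-s},\qquad b_1=f(\nu).\]
The Fourier coefficients of the left-hand side, as a function of $\chi$, are analytic in $s\in\mathbb{C}_0$. So the right-hand side is its Fourier series for every $s=\sigma+it\in\mathbb{C}_0$, and the coefficients may be differentiated in $s$. Parseval's identity yields
\begin{align}
\|f\circ\varphi\|^2&=\sup_{\sigma>0}\int_{\mathbb{T}^\infty}|f(\varphi_\chi(\sigma))|^2\,d\chi,\label{eq:norm}\\
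\int_{\mathbb{T}^\infty}|(f\circ\varphi_\chi)'(s)|^2\,d\chi&=\sum_{n=2}^\infty|b_n|^2(\log n)^2n^{-2\sigma}.\label{eq:deriv}
\end{align}
We shall use twice that
\begin{equation}\label{eq:quarter}
4(\log n)^2\int_0^\infty\sigma n^{-2\sigma}\,d\sigma=1,\qquad n\geq2.
\end{equation}

\section{The mean counting function}\label{sec:mean}
For $w\in\mathbb{C}_{1/2}\setminus\{\nu\}$, let $Z_\chi(w)$ be the zeros of $\varphi_\chi-w$ in $\mathbb{C}_0$, with multiplicity. As $w\neq\nu$, their real parts are less than some $\gamma=\gamma(w)$ that does not depend on $\chi$. By Hurwitz's theorem, the sum $\sum_{s\in Z_\chi(w)}h(s)$ is a continuous function of $(\chi,w)$ when $h\in C_c(\mathbb{C}_0)$. It is therefore a Borel function when $h\geq0$ is Borel.

Averaging the counting measure of $Z_\chi(w)$ over $\chi$ thus gives a locally finite measure on $\mathbb{C}_0$, which is invariant under vertical translations by \eqref{eq:shift}. Consequently, there is a locally finite measure $\lambda_w$ on $(0,\infty)$, vanishing on $[\gamma,\infty)$, such that
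\begin{equation}\label{eq:lambda}
\int_{\mathbb{T}^\infty}\sum_{s\in Z_\chi(w)}h(s)\,d\chi=\int_0^\infty\int_{-\infty}^\infty h(y+it)\,dt\,d\lambda_w(y)
\end{equation}
whenever $h$ is a non-negative Borel function or belongs to $C_c(\mathbb{C}_0)$. Fix a smooth function $k\geq0$ with support in $[-1,1]$ and integral $1$, and set
\[H_u(\chi)=\sum_{s\in Z_\chi(w)}u(\mre s)\,k(\mim s).\]

\begin{lemma}\label{lem:count}
Let $u\geq0$ be a bounded Borel function with compact support in $(0,\infty)$. If $H_u$ is continuous at almost every point, and in particular if $u$ is continuous, then
\[\lim_{T\to\infty}\frac{1}{2T}\sum_{\substack{\varphi(s)=w\\|\mim s|<T}}u(\mre s)=\int_0^\infty u\,d\lambda_w.\]
\end{lemma}

\begin{proof}
The function $H_u$ is bounded, since $H_u\leq H_v$ for a continuous, compactly supported $v\geq u$. By \eqref{eq:shift},
\[I(T):=\int_{-T}^TH_u(\kappa_\tau)\,d\tau=\sum_{\varphi(s)=w}u(\mre s)\int_{-T}^Tk(\mim s-\tau)\,d\tau.\]
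Hence the sum in the statement lies between $I(T-1)$ and $I(T+1)$. By \eqref{eq:weyl} and \eqref{eq:lambda}, $I(T)/(2T)$ tends to $\int u\,d\lambda_w$.
\end{proof}

Approximating $u(y)=y\mathbf{1}_{(\sigma,\gamma)}(y)$ from below and from above by continuous functions, we obtain
\begin{multline*}
2\pi\int_{(\sigma,\infty)}y\,d\lambda_w(y)\leq\liminf_{T\to\infty}\mathscr{M}_\varphi(w,\sigma,T)\\
\leq\limsup_{T\to\infty}\mathscr{M}_\varphi(w,\sigma,T)\leq2\pi\int_{[\sigma,\infty)}y\,d\lambda_w(y).
\end{multline*}
So the inner limit in \eqref{eq:def} exists unless $\sigma$ is one of the countably many atoms of $\lambda_w$. We show in Section~\ref{sec:inner} that it exists at the atoms too. Regardless of this, the upper and lower limits tend to the same value as $\sigma\to0^+$, namely
\begin{equation}\label{eq:average}
\mathscr{M}_\varphi(w)=2\pi\int_0^\infty y\,d\lambda_w(y)=2\pi\int_{\mathbb{T}^\infty}\sum_{s\in Z_\chi(w)\cap S}\mre s\,d\chi,
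\end{equation}
where $S=\{s\in\mathbb{C}_0:0<\mim s<1\}$. This value is finite by \eqref{eq:key}, which we prove next. The identity \eqref{eq:jensen} in the proof is a form of Jessen's formula \cite{Jessen33}. We need it only for almost every $\sigma$, which makes it easy to derive.

\begin{proof}[Proof of the estimate in Theorem~\ref{thm:mean}]
Put $g_\chi=B_w\circ\varphi_\chi$ and $\beta=B_w(\nu)\neq0$. Then $|g_\chi|<1$, the zeros of $g_\chi$ are $Z_\chi(w)$, and $g_\chi(s)\to\beta$ uniformly as $\mre s\to\infty$. If $D$ is the disc with centre $a$ and radius $r<a$, where $a>0$ is large, then subharmonicity gives
\[\int_D\log|g_\chi|\,dA\geq\pi r^2\log|g_\chi(a)|\geq\pi r^2\log(|\beta|/2).\]
Every compact subset of $\mathbb{C}_0$ lies in such a disc, so the negative function $\log|g_\chi(s)|$ is locally integrable on $\mathbb{T}^\infty\times\mathbb{C}_0$. Its average
\[J(\sigma)=\int_{\mathbb{T}^\infty}\log|g_\chi(\sigma+it)|\,d\chi\]
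is thus locally integrable, and it does not depend on $t$ by \eqref{eq:shift}.

Let $u\in C_c^\infty(0,\infty)$ and $h(\sigma+it)=u(\sigma)k(t)$. We average the standard identity
\[\int_{\mathbb{C}_0}\log|g_\chi|\,\Delta h\,dA=2\pi\sum_{s\in Z_\chi(w)}h(s)\]
over $\chi$. Since $\int k=1$ and $\int k''=0$, the result is $\int Ju''\,d\sigma=2\pi\int u\,d\lambda_w$. In other words, $J''=2\pi\lambda_w$ as distributions. As $\lambda_w$ vanishes on $[\gamma,\infty)$ and $J(\sigma)\to\log|\beta|$ when $\sigma\to\infty$, two integrations give
\begin{equation}\label{eq:jensen}
J(\sigma)=\log|\beta|+2\pi\int_\sigma^\infty(y-\sigma)\,d\lambda_w(y)
\end{equation}
for almost every $\sigma>0$. On the other hand, $J(\sigma)\leq\log\|B_w\circ\varphi\|$ by \eqref{eq:norm} and the concavity of the logarithm. Letting $\sigma\to0^+$ and using monotone convergence and \eqref{eq:average}, we obtain \eqref{eq:key}.
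\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stanton}]
We use \eqref{eq:deriv} and \eqref{eq:quarter}, and then substitute $w=\varphi_\chi(s)$ for each fixed $\chi$:
\begin{align*}
\|f\circ\varphi\|^2-|f(\nu)|^2
&=4\int_{\mathbb{T}^\infty}\int_S|f'(\varphi_\chi(s))|^2\,|\varphi_\chi'(s)|^2\mre s\,dA(s)\,d\chi\\
&=4\int_{\mathbb{T}^\infty}\int_{\mathbb{C}_{1/2}\setminus\{\nu\}}|f'(w)|^2\sum_{s\in Z_\chi(w)\cap S}\mre s\,dA(w)\,d\chi.
\end{align*}
Tonelli's theorem and \eqref{eq:average} finish the proof.
\end{proof}

\section{The essential norm and compactness}\label{sec:compact}
Only one further estimate is needed. The kernel in its proof is the one studied in \cite{Brevig17}, and we use it on the tail of a series.

\begin{lemma}\label{lem:schur}
If $R\geq1$ and only finitely many $b_n$ are non-zero, then
\[\int_{-\infty}^\infty\Big|\sum_{n\geq N}b_nn^{-1/2-it}\Big|^2\frac{dt}{1+t^2/R^2}\leq\pi\Big(2+\frac{R}{N}\Big)\sum_{n\geq N}|b_n|^2.\]
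\end{lemma}

\begin{proof}
The Fourier transform of the weight is $\pi Re^{-R|\xi|}$. Using the inequality $2|b_mb_n|/\sqrt{mn}\leq|b_m|^2/n+|b_n|^2/m$, we find that the integral equals
\[\pi R\sum_{m,n\geq N}\frac{b_m\overline{b_n}}{\sqrt{mn}}\,e^{-R|\log(m/n)|}\leq\pi R\sum_{n\geq N}|b_n|^2\sum_{m=1}^\infty\frac{e^{-R|\log(m/n)|}}{m}.\]
The function $y\mapsto y^{-1}e^{-R|\log(y/n)|}$ is non-decreasing on $(0,n]$ and decreasing on $[n,\infty)$. It has maximum $1/n$ and integral $2/R$, so the inner sum is at most $2/R+1/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Write $\alpha=\mre\nu-1/2$ and $w=1/2+x+i(t+\mim\nu)$, and let $L$ be the right-hand side of \eqref{eq:essential}. As $\|B_w\circ\varphi\|\leq1$ by \eqref{eq:norm}, the estimate \eqref{eq:key} gives
\[\mathscr{M}_\varphi(w)\leq-\log|B_w(\nu)|=\frac12\log\Big(1+\frac{4\alpha x}{(x-\alpha)^2+t^2}\Big).\]
Hence
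\begin{equation}\label{eq:two}
t^2\mathscr{M}_\varphi(w)\leq2\alpha x\qquad\text{and}\qquad\mathscr{M}_\varphi(w)\leq\ell(x):=\log\frac{x+\alpha}{|x-\alpha|}.
\end{equation}
In particular, $L\leq2/\alpha<\infty$.

\smallskip
\emph{The lower bound.} The Dirichlet series $g=B_w\circ\varphi$ has constant term $\beta=B_w(\nu)$, so $\|g\|^2\leq|\beta|^2+\|g-1\|^2$. From \eqref{eq:key} and $\log(1+y)\leq y$ we get
\begin{equation}\label{eq:quadratic}
2|\beta|^2\mathscr{M}_\varphi(w)\leq\|g-1\|^2.
\end{equation}
For $\mre s>1$ we have
\[\Big|\zeta(s)-\frac{1}{s-1}\Big|=\Big|\sum_{n=1}^\infty\int_n^{n+1}(n^{-s}-y^{-s})\,dy\Big|\leq|s|.\]
It follows that $|s-1|^{-1}\leq|\zeta(s)|+2$ if $|s-1|\leq1$, and this is trivial if $|s-1|>1$. Therefore
\[|B_w(z)-1|=\frac{2x}{|z+\overline{w}-1|}\leq2x\big(|\zeta(z+\overline{w})|+2\big),\qquad z\in\mathbb{C}_{1/2}.\]
Let $K_w(z)=\zeta(z+\overline{w})/\sqrt{\zeta(1+2x)}$, a unit vector in $\mathscr{H}^2$. We put $z=\varphi_\chi(\sigma)$ in the last estimate and apply \eqref{eq:norm} and Minkowski's inequality. Together with \eqref{eq:quadratic}, this yields
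\[|\beta|^2\,\frac{\mathscr{M}_\varphi(w)}{x}\leq\Big(\sqrt{2x\,\zeta(1+2x)}\,\|\mathscr{C}_\varphi K_w\|+2\sqrt{2x}\Big)^2.\]
Now let $x\to0^+$, with $t$ arbitrary. Then $|\beta-1|\leq2x/\alpha\to0$ and $2x\,\zeta(1+2x)\to1$. Every coefficient of $K_w$ tends to $0$, so $K_w\to0$ weakly, and its image under any compact operator tends to $0$ in norm. Hence
\begin{equation}\label{eq:lower}
L\leq\limsup_{x\to0^+}\|\mathscr{C}_\varphi K_w\|^2\leq\|\mathscr{C}_\varphi\|_{\mathrm{e}}^2.
\end{equation}

\smallskip
\emph{The upper bound.} Fix $\Lambda>L$ and $R\geq1$, and choose $\delta>0$ such that $\mathscr{M}_\varphi(w)\leq\Lambda x$ for $x<\delta$. By \eqref{eq:two},
\[\Big(1+\frac{t^2}{R^2}\Big)\mathscr{M}_\varphi(w)\leq\Big(\Lambda+\frac{2\alpha}{R^2}\Big)x+\ell(x)\mathbf{1}_{[\delta,\infty)}(x).\]
Let $f(s)=\sum_{n\geq N}a_nn^{-s}$ be a Dirichlet polynomial, where $N\geq2$. For each fixed $x$ we apply Lemma~\ref{lem:schur} to $f'$, so that $|b_n|=|a_n|(\log n)n^{-x}$. Integrating in $x$ and using \eqref{eq:quarter}, we obtain
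\[\frac{2}{\pi}\int_{\mathbb{C}_{1/2}}|f'|^2\mathscr{M}_\varphi\,dA\leq\Big(1+\frac{R}{2N}\Big)\sum_{n\geq N}|a_n|^2\Big(\Lambda+\frac{2\alpha}{R^2}+\varepsilon_n\Big),\]
where
\[\varepsilon_n=4(\log n)^2\int_\delta^\infty\ell(x)n^{-2x}\,dx\leq4(\log n)^2\Big(\frac{2}{n}\Big)^{2\delta}\int_0^\infty\ell(x)4^{-x}\,dx.\]
The last integral is finite, so $\varepsilon_n\to0$. Moreover, $|f(\nu)|^2\leq\|f\|^2\sum_{n\geq N}n^{-1-2\alpha}$. Let $P_N$ be the orthogonal projection onto the closed span of $\{n^{-s}:n\geq N\}$. Since $I-P_N$ has finite rank, Theorem~\ref{thm:stanton} gives
\[\|\mathscr{C}_\varphi\|_{\mathrm{e}}^2\leq\limsup_{N\to\infty}\|\mathscr{C}_\varphi P_N\|^2\leq\Lambda+\frac{2\alpha}{R^2}.\]
It remains to let $R\to\infty$ and $\Lambda\to L$.
\end{proof}

\section{A digression on the inner limit}\label{sec:inner}
To complete the proof of Theorem~\ref{thm:mean}, we must show that the inner limit in \eqref{eq:def} exists for every $\sigma>0$. By Lemma~\ref{lem:count}, the next lemma suffices. The conclusion is essentially that of Jessen and Tornehave \cite[Thm.~31]{JT45}. The plan of combining equidistribution with analytic dependence on the character is also theirs; see Favorov \cite{Fav08} for exponential polynomials. We include a direct proof so that nothing rests on those papers.

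\begin{lemma}
Let $w\in\mathbb{C}_{1/2}\setminus\{\nu\}$, $0<\sigma<\gamma$, and $u(y)=y\mathbf{1}_{(\sigma,\gamma)}(y)$. Then $H_u$ is continuous at almost every point of $\mathbb{T}^\infty$.
\end{lemma}

\begin{proof}
If $\mre s\geq2\varepsilon$ and $|\chi(p)|\leq p^\varepsilon$ for all primes $p$, then $|\chi(p)p^{-s}|\leq p^{-\varepsilon}$. The series $\varphi_\chi(\varepsilon)$ converges uniformly on $\mathbb{T}^\infty$, so the maximum principle, applied to differences of partial sums, shows that $\varphi_\chi(s)$ converges uniformly for all such $s$ and completely multiplicative $\chi$. Thus $\varphi_\chi(s)$ is holomorphic in $(s,\chi(p))$ near $\mathbb{C}_0\times\mathbb{T}$, for each $p$.

By compactness it suffices to work near a given $\chi_0\in\mathbb{T}^\infty$. Choose a closed rectangle $Q\subset\mathbb{C}_0$ whose interior contains $[\sigma,\gamma]\times[-1,1]$, such that $\varphi_{\chi_0}\neq w$ on $\partial Q$. Then $\varphi_\chi\neq w$ on $\partial Q$ for all $\chi$ in a neighbourhood $U$ of $\chi_0$, which we take to be a product of finitely many open arcs and of full circles. For $\chi\in U$, the function $\varphi_\chi-w$ has a fixed number of zeros $s_1,\ldots,s_d$ in $Q$, and only these contribute to $H_u$. Their power sums
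\[\sum_{j=1}^ds_j^q=\frac{1}{2\pi i}\int_{\partial Q}s^q\frac{\varphi_\chi'(s)}{\varphi_\chi(s)-w}\,ds\]
are continuous on $U$ and real-analytic in each coordinate separately. The same holds for the coefficients of
\[\prod_{j,l=1}^d\big(X-(s_j+\overline{s_l}-2\sigma)\big),\]
since these are polynomials in the power sums and their conjugates. Let $r$ be the least integer for which the coefficient $c(\chi)$ of $X^r$ does not vanish identically on $U$. For every $\chi\in U$, at least $r$ pairs $(j,l)$ satisfy
\begin{equation}\label{eq:pair}
s_j+\overline{s_l}=2\sigma,
\end{equation}
and exactly $r$ pairs do when $c(\chi)\neq0$.

Suppose that $c(\chi)\neq0$ and that $\chi'\to\chi$. Number the zeros for $\chi'$ so that $s_j'\to s_j$. A pair that violates \eqref{eq:pair} at $\chi$ also violates it at nearby $\chi'$. Hence all $r$ pairs that satisfy \eqref{eq:pair} at $\chi$ must still do so at $\chi'$. Taking $j=l$, we see that a zero on the line $\mre s=\sigma$ stays on that line. It follows that $u(\mre s_j')\to u(\mre s_j)$ for every $j$, so $H_u$ is continuous at $\chi$.

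It remains to show that $E=\{\chi\in U:c(\chi)=0\}$ is a null set. When all coordinates but one are fixed, the corresponding section of $E$ is either null or the whole arc or circle, by analyticity. Therefore $\mathbf{1}_E$ is unchanged almost everywhere by averaging over any one coordinate, and hence over any finite set of coordinates. By Kolmogorov's zero--one law, $E$ is null or has full measure in $U$. The second alternative is impossible, because $U\setminus E$ is open and non-empty.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{The modified weight}
Lemma~\ref{lem:count} applies to the weight $(\mre s-\sigma)_+$ of \cite{BKP25}, since this weight is continuous and may be cut off beyond $\gamma$. Monotone convergence then leads to the same function \eqref{eq:average}. With that definition of $\mathscr{M}_\varphi$, or with an upper or lower inner limit in \eqref{eq:def}, Sections~\ref{sec:prelim}--\ref{sec:compact} are a complete proof on their own.

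\subsection{Reproducing kernels and an example}
By \eqref{eq:lower} and \eqref{eq:essential},
\[\|\mathscr{C}_\varphi\|_{\mathrm{e}}=\limsup_{\mre w\to\frac12^+}\|\mathscr{C}_\varphi K_w\|\leq\sqrt{\frac{2}{\mre\nu-1/2}}.\]
The inequality is sharp. For $\varphi(s)=1/2+\alpha(1-2^{-s})/(1+2^{-s})$ with $\alpha>0$, periodicity gives $\mathscr{M}_\varphi(w)=-\log|B_w(\nu)|$, and so $\|\mathscr{C}_\varphi\|_{\mathrm{e}}^2=2/\alpha$. This agrees with the spectral analysis of that operator in \cite{BPP}.

\end{document}
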